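\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\def\E{\mathbb{E}}
\def\Pout{P_{\mathsf{out}}}
\def\SIR{\mathsf{SIR}}
\def\Bin{\mathsf{Bin}}
\def\Poi{\mathsf{Poi}}
\def\eig{\operatorname{eig}_{\max}}
\def\CN{\mathcal{CN}}
\def\cF{\mathcal{F}}
\def\cA{\mathcal{A}}
\def\ba{\mathbf{a}}\def\be{\mathbf{e}}\def\bg{\mathbf{g}}\def\bh{\mathbf{h}}
\def\bu{\mathbf{u}}\def\bv{\mathbf{v}}\def\bx{\mathbf{x}}
\def\bA{\mathbf{A}}\def\bE{\mathbf{E}}\def\bG{\mathbf{G}}\def\bH{\mathbf{H}}
\def\bI{\mathbf{I}}\def\bP{\mathbf{P}}\def\bQ{\mathbf{Q}}\def\bR{\mathbf{R}}
\def\bT{\mathbf{T}}\def\bU{\mathbf{U}}\def\bX{\mathbf{X}}\def\bY{\mathbf{Y}}
\def\bOm{\boldsymbol{\Omega}}\def\bPi{\boldsymbol{\Pi}}
\def\vz{\bv_{\mathsf{zf}}}

\begin{document}
\title{Exact Outage and Optimal Capacity Scaling of Spatial Interference Cancellation in Ad Hoc Networks}
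\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver with $N$ antennas, in a Poisson network with Rayleigh fading and path-loss exponent $\alpha>2$, has channel state information (CSI) on its $L<N$ strongest interferers. This paper shows that the best transmission capacity under an outage constraint $\epsilon\le 1/2$ is
$\Theta\big(N^{2/\alpha}(L+1)^{1-2/\alpha}\epsilon^{1/(L+1)}\big)$,
with constants independent of $N$, $L$ and $\epsilon$. The law is attained with $L$ training symbols, and no beamformer based on $L$ non-adaptive linear measurements of the interference exceeds it. For perfect CSI, the outage-optimal beamformer is found. Its outage probability and that of zero-forcing are computed exactly, with sharp asymptotic constants as $\epsilon\to0$ and as $L\to\infty$. Zero-forcing is shown to achieve the order $\epsilon^{1/(L+1)}$ if and only if $N-L>2(L+1)/\alpha$, which completes and corrects a scaling law of Huang, Andrews, Guo, Heath and Berry. The same inequality is necessary and sufficient for achieving that order from $L$ raw interference snapshots, without identifying any interferer.
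\end{abstract}

\section{Introduction}
Outages in a mobile ad hoc network (MANET) with random access are typically caused by a few strong interferers. A multi-antenna receiver can suppress them, but it must first spend training symbols to learn their channels. This paper determines how much throughput a given amount of channel state information (CSI) can provide.

The setting is that of Huang \emph{et al.} \cite{Huang}. Transmitters form a Poisson process, the fading is Rayleigh, and each receiver has $N$ antennas and learns the channels of $L<N$ interferers. Performance is measured by the \emph{transmission capacity} (TC) \cite{Weber}, the throughput per unit area when each link has outage probability at most $\epsilon$. The main result, Theorem~\ref{Th:Main}, is that for a target signal-to-interference ratio (SIR) $\theta$, the best TC is
\begin{equation}\label{Eq:Law}
\Theta\!\left(\frac{\log_2(1+\theta)}{\theta^{2/\alpha}}\;N^{\frac2\alpha}\,(L+1)^{1-\frac2\alpha}\,\epsilon^{\frac1{L+1}}\right)
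\end{equation}
for all $N$, $L$, $\theta$ and $\epsilon\le1/2$ simultaneously. The constants depend only on the path-loss exponent $\alpha$.

\subsection{Prior Work and Motivation}
Zero-forcing (ZF) of the $L$ strongest interferers was analyzed in \cite{Huang}. For fixed $N-L$ and $\epsilon$, the TC was shown to grow as $L^{1-2/\alpha}$, with different constants in the upper and lower bounds. For $\epsilon\to0$, the order $\epsilon^{1/(L+1)}$ was obtained when $L+1\le\alpha$. When $L+1>\alpha$, the TC was only placed between $\epsilon^{1/\alpha}$ and $\epsilon^{1/(L+1)}$. With estimated CSI, the scaling was preserved by a training length that grows as a power of $1/\epsilon$.

Several other parts of the parameter range are understood. For $L=0$, the TC grows as $N^{2/\alpha}$ \cite{Hunter}. At fixed $\epsilon$, Jindal, Andrews and Weber \cite{Jindal} showed that nulling the $L$ nearest interferers gives the order $(N-L)^{2/\alpha}L^{1-2/\alpha}$, and hence linear growth in $N$. See \cite{Vaze} for multiple streams. If the whole interference covariance is known, the minimum mean-square-error (MMSE) receiver is optimal. Ben Sik Ali, Cardinal and Gagnon \cite{Ali} derived its exact outage probability from a formula of Gao, Smith and Clark \cite{Gao}. Their result gives the order $N\epsilon^{1/N}$ and was extended to multiple streams in \cite{Louie}. Mordachev and Loyka \cite{Loyka} obtained the order $\epsilon^{1/(L+1)}$ when the $L$ nearest interferers are removed at no cost in signal power. Ergodic rates with local CSI are studied in \cite{Lee}, and cellular versions of the ZF and MMSE receivers in \cite{Veetil}.

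On the training side, inverting a sample covariance matrix \cite{Reed,Jindal} needs at least $N$ snapshots, and the minimax bounds of \cite{Cheng} are asymptotic in the training length. We are not aware of earlier work that identifies the best use of local CSI in this network, or that gives a law valid jointly in $N$, $L$ and $\epsilon$ together with a converse.

\subsection{Contributions and Organization}
The paper establishes the following results.
\begin{enumerate}
\item For perfect CSI, an explicit eigenvector minimizes the outage probability among all beamformers. Its outage probability and that of ZF are given exactly by a counting formula (Theorem~\ref{Th:Exact}).
\item For both beamformers, the TC is found with its sharp constant as $L\to\infty$ and as $\epsilon\to0$ (Theorems~\ref{Th:LargeL} and~\ref{Th:SmallEps}). ZF changes behavior at $N-L=2(L+1)/\alpha$. This settles the range left open in \cite{Huang} and shows that the law $\epsilon^{1/(L+1)}$ stated there requires an additional condition.
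\item The TC of ZF and the best possible TC are determined up to constants, uniformly in all parameters other than $\alpha$ (Theorems~\ref{Th:ZF} and~\ref{Th:Main}). Both laws hold for every training length $M\ge L$. The orders in \cite{Hunter,Jindal,Ali} are special cases of these two laws.
\item If the receiver cannot identify its interferers and only records $L$ snapshots, the order $\epsilon^{1/(L+1)}$ is achievable exactly when $N-L>2(L+1)/\alpha$ (Theorem~\ref{Th:Blind}).
\end{enumerate}

Section~\ref{Sec:Model} sets up the model. Sections~\ref{Sec:Perfect} and~\ref{Sec:Imperfect} treat perfect and imperfect CSI, and Section~\ref{Sec:Disc} gives examples. The proofs are in the Appendix.

\section{Mathematical Models and Metrics}\label{Sec:Model}
We use the abbreviations
\[
\delta=2/\alpha\in(0,1),\qquad n=L+1,\qquad K=N-L\ge1 .
\]
The letters $c$ and $C$ denote positive constants that depend only on $\alpha$ and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$, and $f\sim g$ if $f/g\to1$. The symbol $W_k$ denotes a gamma variable with shape $k$ and unit scale, and $[\zeta^k]$ extracts a Taylor coefficient at $\zeta=0$. Logarithms without a base are natural.

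\subsection{Network and Channel Model}
The interferers of a typical receiver at the origin form a Poisson process of density $\lambda$ in the plane. Each transmitter sends one stream with unit power on a fixed beam, the desired transmitter is at unit distance, and noise is neglected. The desired channel is $\bh_0\sim\CN(\mathbf0,\bI_N)$ and is known to the receiver. An interferer at $T$ has channel $|T|^{-\alpha/2}\bg_T$, where the vectors $\bg_T\sim\CN(\mathbf0,\bI_N)$ are independent of each other and of $\bh_0$.

List the interference channels as $\bh_i=\sqrt{J_i}\,\bu_i$, with $J_1>J_2>\cdots$ and $\|\bu_i\|=1$. A unit-norm receive beamformer $\bv$ yields
\[
\SIR=\frac{|\bv^\dagger\bh_0|^2}{\bv^\dagger\bR\bv},\qquad \bR=\sum_{i\ge1}\bh_i\bh_i^\dagger .
\]

\subsection{Transmission Capacity}
The outage probability is $\Pout=\Pr(\SIR<\theta)$. Put $\lambda_\epsilon=\sup\{\lambda:\Pout\le\epsilon\}$. The TC equals $(1-\epsilon)\log_2(1+\theta)\lambda_\epsilon$, so the results are stated for $\lambda_\epsilon$.

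\subsection{Channel State Information}
Let $\bH=[\bh_1,\dots,\bh_L]$, and let $\tilde\bx_1,\tilde\bx_2,\dots$ be independent $\CN(\mathbf0,\bI_L)$ row vectors, independent of the channels. The receiver observes an $N\times L$ matrix $\bY$ of one of three kinds.
\begin{itemize}
\item \emph{Perfect CSI:} $\bY=\bH$.
\item \emph{Trained CSI:} the $L$ strongest interferers send orthogonal sequences of length $M\ge L$, while the others send Gaussian data. As in \cite{Huang}, the least-squares estimate is
\begin{equation}\label{Eq:LS}
\bY=\bH+\bE,\qquad \bE=\frac1{\sqrt M}\sum_{i>L}\bh_i\tilde\bx_i .
\end{equation}
Perfect CSI is the case $M=\infty$.
\item \emph{Snapshots:} the receiver records the aggregate interference for $L$ symbols, so $\bY=\sum_{i\ge1}\bh_i\tilde\bx_i$.
\end{itemize}
In the last two cases, a beamformer computed from $\bY$ depends on the uncanceled channels. The analysis below retains this dependence.

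The converse covers a much wider class. Let $\cF$ consist of $\bh_0$, the positions and powers $J_i$ of all interferers, and any randomness independent of the channels. The directions $\bu_i$ are i.i.d., uniform on the unit sphere, and independent of $\cF$.

\begin{definition}
A beamformer has \emph{order $L$} if it is a function of $\cF$ and of an almost surely convergent sum $\bY=\sum_{i\ge1}\bh_i\bx_i$, where the rows $\bx_i\in\mathbb C^{1\times L}$ are determined by $\cF$. The function may depend on all system parameters.
\end{definition}

All three kinds of CSI lead to beamformers of order $L$. So does any training phase of $L$ symbols, even if its sequences are designed centrally from the positions and powers.

\subsection{Beamformers}
Let $\bP$ be the projection onto the orthogonal complement of the columns of $\bY$. The ZF beamformer is $\vz=\bP\bh_0/\|\bP\bh_0\|$. With snapshots, this is the projection method of Hung and Turner \cite{Hung}. For each of the three kinds of CSI, $\bP$ has rank $K$ and is independent of $\bh_0$. Hence the signal power $\|\bP\bh_0\|^2$ is distributed as $W_K$ and is independent of $\vz^\dagger\bR\vz$.

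We also use the unit-norm top eigenvectors
\[
\bv_\star\ \text{ of }\ \theta^{-1}\bh_0\bh_0^\dagger-\bH\bH^\dagger,
\qquad
\hat\bv_\star\ \text{ of }\ \theta^{-1}\bh_0\bh_0^\dagger-2\bY\bY^\dagger .
\]
Eigenvectors of this type are familiar from transmit beamforming in interference channels \cite{Moch}. Neither vector requires knowledge of $\lambda$ or $\alpha$.

\section{Transmission Capacity with Perfect CSI}\label{Sec:Perfect}

\subsection{Point Processes and Auxiliary Results}
The powers $J_i$ form a Poisson process with $\nu\lambda s^{-\delta}$ points above $s$ on average, where $\nu=\pi\Gamma(N+\delta)/\Gamma(N)\asymp N^\delta$ \cite[Lemma~2]{Huang}. Therefore
\[
J_i=(\nu\lambda/\tau_i)^{1/\delta},
\]
where $\tau_1<\tau_2<\cdots$ is a unit-rate Poisson process. The variable $\tau_n$ has density $\tau^Le^{-\tau}/L!$.

As in \cite{Huang}, we condition on the strongest uncanceled interferer. Given $\tau_n=\tau$, the ratios $J_i/J_n$ with $i\le L$ are the order statistics of $L$ independent variables with density $\delta s^{-\delta-1}$ on $(1,\infty)$. The ratios with $i>n$ form an independent Poisson process with intensity $\tau\delta s^{-\delta-1}$ on $(0,1)$.

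Let $B,B_1,B_2,\dots$ be independent copies of $|\be^\dagger\bu_1|^2$ for a fixed unit vector $\be$. They have the beta$(1,N-1)$ law, with $B=1$ if $N=1$, and
\begin{equation}\label{Eq:Bmom}
\E[B^s]=\frac{\Gamma(1+s)\Gamma(N)}{\Gamma(N+s)},\qquad \E[B^k]\le\frac{k!}{N^k}\quad(k=1,2,\dots).
\end{equation}
The residual interference in a fixed direction is distributed as $I=\sum_{i>L}J_iB_i$. Given $\tau_n=\tau$, we may write
\begin{equation}\label{Eq:I}
I=J_n(B+V_\tau),
\end{equation}
where $V_\tau$ is independent of $B$. By Campbell's theorem, the $k$-th cumulant of $V_\tau$ is $\tau\delta\,\E[B^k]/(k-\delta)$. Define $\phi(g)=\E[e^{-gB}]={}_1F_1(1;N;-g)$ and
\[
p(g)=\int_1^\infty\!\big(1-\phi(gs)\big)\delta s^{-\delta-1}ds,\qquad
\psi(g)=\int_0^1\!\big(1-\phi(gs)\big)\delta s^{-\delta-1}ds .
\]
Then $\E[e^{-gV_\tau}]=e^{-\tau\psi(g)}$. Extending the first integral to $(0,\infty)$ gives
\begin{equation}\label{Eq:p}
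p(g)\le\Gamma(1-\delta)\,\E[B^\delta]\,g^\delta\le C(g/N)^\delta .
\end{equation}

Selection by strength makes the known channels non-Gaussian. The next lemma extends the formula of \cite{Gao} to channels with prescribed norms. Here $\Poi(s)$ denotes a Poisson variable of mean $s$, and $\Bin$ will denote a binomial variable.

\begin{lemma}\label{Lem:Count}
For fixed $j_1,\dots,j_L>0$ and $\sigma^2>0$,
\[
\Pr\Big(\eig\Big(\theta^{-1}\bh_0\bh_0^\dagger-\sum_{i=1}^Lj_i\bu_i\bu_i^\dagger\Big)<\sigma^2\Big)
=\Pr\Big(\sum_{i=1}^L\xi_i+\Poi(\theta\sigma^2)\ge N\Big),
\]
where the summands are independent and $\xi_i$ is Bernoulli with mean $1-\phi(\theta j_i)$.
\end{lemma}
\begin{proof}See Appendix~\ref{App:Count}.\end{proof}

\subsection{Exact Outage Probability}
Put $x=\nu\lambda\theta^\delta$. Given $\tau_n=\tau$, let $g=\theta J_n=(x/\tau)^{1/\delta}$.

\begin{theorem}\label{Th:Exact}
With perfect CSI, $\bv_\star$ minimizes $\Pout$ among all beamformers that are functions of $\bH$ and $\cF$. Let $q=p(g)$ for $\bv_\star$ and $q=1$ for $\vz$. In both cases,
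\begin{equation}\label{Eq:Count}
\Pout=\Pr(S\ge N),\qquad S=\Bin(L,q)+\Poi\big(g(B+V_\tau)\big),
\end{equation}
where the two summands are independent given $\tau_n=\tau$. Equivalently,
\begin{equation}\label{Eq:Exact}
\Pout=1-\int_0^\infty\frac{\tau^Le^{-\tau}}{L!}\sum_{k=0}^{N-1}[\zeta^k]\Big\{(1-q+q\zeta)^L\,\phi\big((1-\zeta)g\big)\,e^{-\tau\psi((1-\zeta)g)}\Big\}\,d\tau .
\end{equation}
\end{theorem}
\begin{proof}See Appendix~\ref{App:Exact}.\end{proof}

Formula \eqref{Eq:Count} can be read as a budget of $N$ antennas. Interferer $i$ places a demand of $\Poi(\theta J_iB_i)$ antennas, and an outage occurs when the total cost reaches $N$. An unknown interferer costs its full demand. A known interferer costs the smaller of its demand and one under $\bv_\star$, whereas ZF always pays one for it. The formula also shows that both outage probabilities are nondecreasing in $\lambda$.

\subsection{Asymptotic Transmission Capacity}
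We first let the number of known interferers grow.

\begin{theorem}\label{Th:LargeL}
Assume perfect CSI, fix $\epsilon\in(0,1)$, and let $L\to\infty$ with $N>L$ varying arbitrarily.
\begin{enumerate}
\item Let $w_K(\epsilon)$ be the $\epsilon$-quantile of $W_K$. For $\vz$,
\[
\lambda_\epsilon\sim\frac1\pi\left[\frac{(\alpha-2)\,w_K(\epsilon)}{2\theta}\right]^{\frac2\alpha}L^{1-\frac2\alpha}.
\]
\item For $\bv_\star$, $\lambda_\epsilon\sim\omega_\star/(\pi\theta^\delta)$, where $\omega_\star$ is the unique positive solution of
\begin{equation}\label{Eq:Fixed}
f(\omega):=\int_0^L\frac{dr}{1+(r/\omega)^{1/\delta}}+\int_L^\infty\Big(\frac\omega r\Big)^{1/\delta}dr=N .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{App:LargeL}.\end{proof}

Part 1 closes the gap between the two constants in \cite[Theorem~1]{Huang}. Equation \eqref{Eq:Fixed} has the effective-interference form of Tse and Hanly \cite{Tse}, with an MMSE term for each known interferer and a matched-filter term for each unknown one.

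We next fix the array and let the outage probability vanish.

\begin{theorem}\label{Th:SmallEps}
Assume perfect CSI, fix $N$ and $L$, and let $\lambda\to0$. For $\vz$,
\[
\Pout\sim\begin{cases}
\kappa_1x^n, & K>\delta n,\\
\kappa_2x^n\log(1/x), & K=\delta n,\\
\kappa_3x^{K/\delta}, & K<\delta n,
\end{cases}
\]
where
\begin{gather*}
\kappa_1=\frac{\Gamma(1+\delta n)\Gamma(N)\Gamma(K-\delta n)}{n!\,\Gamma(N+\delta n)\Gamma(K)},\qquad
\kappa_2=\frac{\Gamma(N)}{L!\,\Gamma(N+K)},\\
\kappa_3=\frac{\Gamma(n-K/\delta)}{L!}\,[\zeta^K]\Big\{\phi(-\zeta)\big(1+\psi(-\zeta)\big)^{K/\delta-n}\Big\}.
\end{gather*}
For $\bv_\star$ and every $L\le N-1$, $\Pout\sim\kappa_\star x^n$, where
\[
\kappa_\star=\frac1{L!}\int_0^\infty\Pr\big(\Bin(L,p(g))+\Poi(gB)\ge N\big)\,\delta g^{-\delta n-1}dg\in(0,\infty).
\]
Consequently, as $\epsilon\to0$, the quantity $\nu\theta^\delta\lambda_\epsilon$ is asymptotic in these four cases to
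\[
\Big(\frac\epsilon{\kappa_1}\Big)^{1/n},\qquad
\Big(\frac{n\epsilon}{\kappa_2\log(1/\epsilon)}\Big)^{1/n},\qquad
\Big(\frac\epsilon{\kappa_3}\Big)^{\delta/K},\qquad
\Big(\frac\epsilon{\kappa_\star}\Big)^{1/n}.
\]
\end{theorem}
\begin{proof}See Appendix~\ref{App:SmallEps}.\end{proof}

When $K>\delta n$, the upper bound on the TC in \cite[Theorem~2]{Huang} is therefore asymptotically exact, whether or not $L+1\le\alpha$. The constant in that bound contains $\E[W_K^{-\delta n}]$, which is infinite when $K\le\delta n$. In this range ZF does not achieve the order $\epsilon^{1/(L+1)}$. The reason is that the heavier of the tails of $I$ and $1/W_K$ controls their product, as in Breiman's lemma \cite{Breiman}. The loss is specific to ZF, since $\bv_\star$ achieves the order $\epsilon^{1/(L+1)}$ from the same CSI.

\section{Transmission Capacity with Imperfect CSI}\label{Sec:Imperfect}
The laws in this section hold without taking any limit. Perfect CSI is included as a special case.

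\subsection{Bounds on the Interference}
The natural scale of the interference after beamforming is
\[
I_0=\lambda^{1/\delta}n^{1-1/\delta}.
\]

\begin{lemma}\label{Lem:Lower}
Every beamformer $\bv$ of order $L\le N-1$ satisfies
\[
\Pr\big(\bv^\dagger\bR\bv>cI_0t\mid\bh_0\big)\ge\tfrac34\,t^{-\delta n},\qquad t\ge1 .
\]
\end{lemma}
\begin{proof}See Appendix~\ref{App:Lower}.\end{proof}

With snapshots, the interference left by ZF can be found exactly. Let $\Delta=\pi\Gamma(1+\delta)\Gamma(1-\delta)$.

\begin{lemma}\label{Lem:Snap}
With snapshots, let $W_n$ be independent of $\vz^\dagger\bR\vz$. Then $W_n/(\vz^\dagger\bR\vz)$ has the same distribution as $(W_n/(\lambda\Delta))^{1/\delta}$.
\end{lemma}
\begin{proof}See Appendix~\ref{App:Snap}.\end{proof}

The next lemma shows that ZF matches Lemma~\ref{Lem:Lower}.

\begin{lemma}\label{Lem:Upper}
With perfect CSI, trained CSI of any length $M\ge L$, or snapshots,
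\[
\Pr\big(\vz^\dagger\bR\vz>CI_0t\big)\le t^{-\delta n},\qquad t\ge1 .
\]
\end{lemma}
\begin{proof}See Appendix~\ref{App:Upper}.\end{proof}

\subsection{Uniform Scaling Laws}

\begin{theorem}\label{Th:ZF}
Let $0\le L\le N-1$, $\theta>0$ and $0<\epsilon\le1/2$. With perfect CSI, trained CSI of any length $M\ge L$, or snapshots, ZF has
\[
\lambda_\epsilon\asymp\theta^{-\frac2\alpha}(N-L)^{\frac2\alpha}(L+1)^{1-\frac2\alpha}\Big(\frac\epsilon\ell\Big)^{1/d},
\]
where
\[
d=\min\Big\{n,\frac K\delta\Big\},\qquad
\ell=1+\min\Big\{\log\frac1\epsilon,\ \Big|n-\frac K\delta\Big|^{-1}\Big\},
\]
with the convention $1/0=\infty$.
\end{theorem}
\begin{proof}See Appendix~\ref{App:ZF}.\end{proof}

We can now state the main result.

\begin{theorem}\label{Th:Main}
Let $0\le L\le N-1$, $\theta>0$ and $0<\epsilon\le1/2$, and put
\[
\lambda^\circ=\theta^{-\frac2\alpha}N^{\frac2\alpha}(L+1)^{1-\frac2\alpha}\epsilon^{\frac1{L+1}} .
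\]
\begin{enumerate}
\item Every beamformer of order $L$ has $\lambda_\epsilon\le C\lambda^\circ$.
\item With perfect CSI or trained CSI of any length $M\ge L$, the bound $\lambda_\epsilon\ge c\lambda^\circ$ is achieved by $\vz$ if $N\ge2L+1$, and by $\hat\bv_\star$ otherwise. With perfect CSI, it is achieved by $\bv_\star$ in both cases.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{App:Main}.\end{proof}

Thus the training length need not grow as $\epsilon\to0$. The minimal length $M=L$ already achieves \eqref{Eq:Law}. A shorter training phase yields a beamformer of order less than $L$, which cannot reach the order $\epsilon^{1/(L+1)}$.

For $L=N-1$, the law matches the order $N\epsilon^{1/N}$ of the MMSE receiver with complete CSI \cite{Ali}. Learning more than $N-1$ interferers therefore gains at most a constant factor.

\subsection{Cancellation without Identifying the Interferers}
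Trained CSI presumes that the receiver can find its $L$ strongest interferers and assign them orthogonal sequences. The last theorem says when this coordination can be dropped.

\begin{theorem}\label{Th:Blind}
Suppose the receiver observes only $\bh_0$ and $L$ snapshots.
\begin{enumerate}
\item The SIR of $\vz$ has the Mellin transform
\[
\E[\SIR^{-t}]=(\lambda\Delta)^{t/\delta}\,\frac{\Gamma(K-t)\,\Gamma(n-t/\delta)}{\Gamma(K)\,\Gamma(n-t)},\qquad t<\min\{K,\delta n\}.
\]
If $N=2L+1$, then $\Pout=\Pr(W_n<\lambda\Delta\theta^\delta)$, which is the outage probability of an $(L+1)$-antenna MMSE receiver with complete CSI.
\item If $K>\delta n$, then $\vz$ achieves $\lambda_\epsilon=\Theta(\epsilon^{1/n})$ as $\epsilon\to0$. If $N\ge2L+1$, it achieves $\lambda_\epsilon\asymp\lambda^\circ$ for all $\epsilon\le1/2$.
\item If $K\le\delta n$, then every beamformer that is a function of $\bh_0$ and the snapshots has $\lambda_\epsilon=o(\epsilon^{1/n})$ as $\epsilon\to0$, even if the function depends on $\lambda$.
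\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{App:Blind}.\end{proof}

\section{Examples and Discussion}\label{Sec:Disc}
The following table gives the order of the TC as $\epsilon\to0$ for $N=8$ and $\alpha=4$.
\[
\begin{array}{c|ccccc}
L&3&4&5&6&7\\\hline
\text{zero-forcing}&\epsilon^{1/4}&\epsilon^{1/5}&(\epsilon/\log\frac1\epsilon)^{1/6}&\epsilon^{1/4}&\epsilon^{1/2}\\
\text{optimal}&\epsilon^{1/4}&\epsilon^{1/5}&\epsilon^{1/6}&\epsilon^{1/7}&\epsilon^{1/8}
\end{array}
\]
In general, ZF has $d\le\alpha(N+1)/(\alpha+2)$. For small $\epsilon$, it should spend about a fraction $\alpha/(\alpha+2)$ of the antennas on nulls. This exceeds the fraction $1-2/\alpha$ that is best for large $N$ at fixed $\epsilon$ \cite{Jindal}.

For $\alpha=4$ and large $N$, Theorem~\ref{Th:LargeL} gives $\pi\sqrt\theta\,\lambda_\epsilon\sim N/2$ for ZF with the best $L$. For $\bv_\star$ with $L=N-1$, it gives $\pi\sqrt\theta\,\lambda_\epsilon\sim yN$, where $y\arctan(1/y)+y^2=1$, so $y\approx0.612$. Complete CSI gives $2N/\pi\approx0.637N$ \cite{Ali}. Local CSI thus delivers about $96\%$ of the complete-CSI capacity.

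The converse concerns linear receivers and training sequences that do not adapt to earlier observations. The constants in Theorems~\ref{Th:ZF} and~\ref{Th:Main} have not been optimized. The exact order of the best snapshot receiver when $K\le\delta n$ is not determined here.

\appendix
We use the elementary bounds
\begin{equation}\label{Eq:Gamma}
(y/e)^k\le\Pr(W_k<ky)\le(ey)^k,
\end{equation}
the first for $0<y\le1$ and the second for all $y>0$. We also use $\Pr(W_k\le k)\ge1/2$ and $\Pr(W_k<4k)\ge3/4$. If $S=\Bin(L,q)+\Poi(\Lambda)$ with independent summands and $\Lambda$ random, then for every integer $j\ge n$,
\begin{equation}\label{Eq:Fact}
\Pr(S\ge j)\le\E\binom Sj=\sum_{k=0}^L\binom Lkq^k\,\frac{\E[\Lambda^{j-k}]}{(j-k)!}.
\end{equation}

\subsection{Proof of Lemma~\ref{Lem:Count}}\label{App:Count}
The event on the left says that $\sum_ij_i\bu_i\bu_i^\dagger+\sigma^2\bI-\theta^{-1}\bh_0\bh_0^\dagger$ is positive definite. This is equivalent to
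\[
\bh_0^\dagger\Big(\sum_ij_i\bu_i\bu_i^\dagger+\sigma^2\bI\Big)^{-1}\bh_0<\theta .
\]
For independent $\bg_i\sim\CN(\mathbf0,\bI_N)$ and fixed $P_i>0$, the formula of \cite{Gao} (see also \cite[Sec.~III-A]{Ali}) states that
\[
\Pr\Big(\bh_0^\dagger\Big(\sum_iP_i\bg_i\bg_i^\dagger+\sigma^2\bI\Big)^{-1}\bh_0\ge\theta\Big)
=\sum_{k=0}^{N-1}[\zeta^k]\Big\{e^{\theta\sigma^2(\zeta-1)}\prod_i\frac{1+\theta P_i\zeta}{1+\theta P_i}\Big\}.
\]
The function in braces is the generating function of $\Poi(\theta\sigma^2)$ plus independent Bernoulli variables with means $\theta P_i/(1+\theta P_i)$.

Let $F(j_1,\dots,j_L)$ be the difference of the two sides of the lemma. It is bounded and continuous. Write $\bg_i=\sqrt{r_i}\,\bu_i$, with $r_i$ distributed as $W_N$. Since $r_iB$ is a unit exponential variable,
\[
\E[1-\phi(\theta P_ir_i)]=\frac{\theta P_i}{1+\theta P_i}.
\]
The quoted formula therefore says that $\E[F(P_1r_1,\dots,P_Lr_L)]=0$ for all $P_1,\dots,P_L>0$. Hence the Laplace transform of $F(j_1,\dots,j_L)\prod_ij_i^{N-1}$ vanishes identically, and $F=0$.

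\subsection{Proof of Theorem~\ref{Th:Exact}}\label{App:Exact}
Let $\bv$ be a function of $(\bH,\cF)$. Given $(\bH,\cF)$, the variables $|\bv^\dagger\bu_i|^2$ with $i>L$ are independent copies of $B$, whatever $\bv$ is. Therefore
\[
\Pout=\Pr\Big(\bv^\dagger\big(\theta^{-1}\bh_0\bh_0^\dagger-\bH\bH^\dagger\big)\bv<I\Big),
\]
where $I=\sum_{i>L}J_iB_i$ and the $B_i$ are independent of $(\bH,\cF)$. The top eigenvector $\bv_\star$ minimizes this probability.

Condition on all $J_i$ and $B_i$, and apply Lemma~\ref{Lem:Count} with $\sigma^2=I$. Given $\tau_n$, the powers $J_1,\dots,J_L$ are independent of $I$. Averaging over them turns $\sum_i\xi_i$ into $\Bin(L,p(g))$. Together with \eqref{Eq:I}, this proves \eqref{Eq:Count} for $\bv_\star$. For ZF,
\[
\Pout=\Pr(W_K<\theta I)=\Pr(\Poi(\theta I)\ge N-L),
\]
which is \eqref{Eq:Count} with $q=1$. Finally, the function in braces in \eqref{Eq:Exact} is $\E[\zeta^S\mid\tau_n=\tau]$.

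\subsection{Proof of Theorem~\ref{Th:LargeL}}\label{App:LargeL}
The variable $NV_\tau$ has mean $\tau\delta/(1-\delta)$ and variance at most $2\tau$. Moreover, $\E[NB]=1$, $\tau_n/L\to1$ in probability, and $\nu\sim\pi N^\delta$. With $\omega=\pi\lambda\theta^\delta$, it follows that
\begin{equation}\label{Eq:LLN}
\frac gN=(1+o_P(1))\Big(\frac\omega L\Big)^{1/\delta},\qquad
\theta I=(1+o_P(1))\,\frac\delta{1-\delta}\,\omega^{1/\delta}L^{1-1/\delta}.
\end{equation}
The terms $o_P(1)$ tend to zero in probability and do not depend on $\lambda$.

For each $\eta\in(0,1)$, the probability $\Pr(W_K<(1+\eta)w_K(\epsilon))$ exceeds $\epsilon$, and $\Pr(W_K<(1-\eta)w_K(\epsilon))$ is less than $\epsilon$. Both margins are bounded below uniformly in $K$, because $W_K/K\to1$ in probability as $K\to\infty$. Since ZF has $\Pout=\Pr(W_K<\theta I)$, at $\lambda=\lambda_\epsilon$ we must have
\[
\frac\delta{1-\delta}\,\omega^{1/\delta}L^{1-1/\delta}\sim w_K(\epsilon).
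\]
This is part 1.

For part 2, note that $NB$ converges in law to a unit exponential variable. By monotonicity, $\phi(Ns)\to1/(1+s)$ uniformly in $s\ge0$. Substituting $s=(L/r)^{1/\delta}$ in the definition of $p$ and using \eqref{Eq:LLN} gives
\[
Lp(g)=\int_0^L\frac{dr}{1+(r/\omega)^{1/\delta}}+o_P(L).
\]
By \eqref{Eq:LLN} and Chebyshev's inequality, $S=f(\omega)+o_P(N)$ whenever $f(\omega)=O(N)$.

The function $f$ increases continuously from $0$ to $\infty$, and $f(2\omega)\le2^{1/\delta}f(\omega)$. Furthermore,
\[
\frac{f(\omega)}\omega=\int_0^{L/\omega}\frac{dr}{1+r^{1/\delta}}+\int_{L/\omega}^\infty\frac{dr}{r^{1/\delta}}
\]
is nondecreasing in $\omega$. Hence $f((1+\eta)\omega_\star)\ge(1+\eta)N$ and $f((1-\eta)\omega_\star)\le(1-\eta)N$, and both values are $O(N)$. So $\Pout\to1$ at $(1+\eta)\omega_\star$ and $\Pout\to0$ at $(1-\eta)\omega_\star$.

\subsection{Proof of Theorem~\ref{Th:SmallEps}}\label{App:SmallEps}
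In this proof, implied constants may depend on $N$ and $L$. The moment $m_j(\tau)=\E[(B+V_\tau)^j]$ is a polynomial in $\tau$ with constant term $\E[B^j]$. In particular, $e^{-\tau}m_j(\tau)$ is bounded.

Changing variables to $g$ in \eqref{Eq:Count}, so that $\tau=xg^{-\delta}$, gives
\begin{equation}\label{Eq:Int}
\frac{\Pout}{x^n}=\frac1{L!}\int_0^\infty e^{-\tau}\Pr\big(\Bin(L,q)+\Poi(g(B+V_\tau))\ge N\big)\,\delta g^{-\delta n-1}dg .
\end{equation}
For fixed $g$, we have $\tau\to0$ and $V_\tau\to0$ in probability as $x\to0$. On $g\ge1$, the integrand is dominated by $\delta g^{-\delta n-1}$.

\emph{The beamformer $\bv_\star$.} For $g\le1$, apply \eqref{Eq:Fact} with $j=N$ and use \eqref{Eq:p}. The product of $e^{-\tau}$ and the probability in \eqref{Eq:Int} is
\[
O\Big(\sum_{k\le L}g^{\delta k+N-k}\Big)=O(g^{\delta L+K}).
\]
Since $\delta L+K>\delta n$, dominated convergence shows that $\Pout/x^n\to\kappa_\star<\infty$. The integrand defining $\kappa_\star$ is positive.

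\emph{ZF with $K>\delta n$.} Let $F(s)=\Pr(W_K<s)=\Pr(\Poi(s)\ge K)$, so that
\begin{equation}\label{Eq:F}
(1-s)\frac{s^K}{K!}\le F(s)\le\frac{s^K}{K!}.
\end{equation}
The same product is now $O(g^K)$, and dominated convergence applies again. The limit is
\[
\frac1{L!}\int_0^\infty\Pr(W_K<gB)\,\delta g^{-\delta n-1}dg=\frac{\E[B^{\delta n}]\,\E[W_K^{-\delta n}]}{n!}=\kappa_1 .
\]

\emph{ZF with $K=\delta n$.} We have
\begin{equation}\label{Eq:ZFint}
\Pout=\int_0^\infty\frac{\tau^Le^{-\tau}}{L!}\,\E\big[F(g(B+V_\tau))\big]\,d\tau ,
\end{equation}
and $g^K=(x/\tau)^n$. The range $\tau\le x$ contributes $O(x^n)$. On $\tau>x$, replacing $F(s)$ by $s^K/K!$ causes an error of order $x^n\int_x^\infty(x/\tau)^{1/\delta}\tau^{-1}d\tau=O(x^n)$, by \eqref{Eq:F}. What remains is
\[
\frac{x^n}{L!\,K!}\int_x^\infty e^{-\tau}m_K(\tau)\frac{d\tau}\tau=\frac{\E[B^K]}{L!\,K!}\,x^n\log\frac1x+O(x^n).
\]
By \eqref{Eq:Bmom}, the coefficient is $\kappa_2$.

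\emph{ZF with $K<\delta n$.} Applying \eqref{Eq:F} and dominated convergence to \eqref{Eq:ZFint} gives
\[
\frac{\Pout}{x^{K/\delta}}\to\frac1{L!}\int_0^\infty\tau^{L-K/\delta}e^{-\tau}\,\frac{m_K(\tau)}{K!}\,d\tau ,
\]
which is finite and positive. Since $m_K(\tau)/K!=[\zeta^K]\{\phi(-\zeta)e^{-\tau\psi(-\zeta)}\}$, integrating over $\tau$ for small $\zeta$ yields $\kappa_3$.

The formulas for $\lambda_\epsilon$ follow by inversion, because $\Pout$ is positive and nondecreasing in $\lambda$.

\subsection{Proof of Lemma~\ref{Lem:Lower}}\label{App:Lower}
Identify $\mathbb C^N$ with $\mathbb R^{2N}$ under the inner product $\operatorname{Re}\bv^\dagger\bu$. Let $\bU_m$ be the real $2N\times m$ matrix with columns $\bu_1,\dots,\bu_m$, and let $s_m$ be its $\min\{m,2N\}$-th singular value. Then
\begin{equation}\label{Eq:Real}
\bv^\dagger\bR\bv\ge J_m\|\bU_m^{T}\bv\|^2 .
\end{equation}
We need two facts.

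\emph{Fact 1: if $m\le N$ or $m=4N$, then $\Pr(s_m^2\ge c)\ge0.99$.}

The matrix $\bU_m$ is obtained by normalizing the columns of a standard real Gaussian matrix $\bG$. Each column norm is at most $\|\bG\|$, so $s_m\ge s_{\min}(\bG)/\|\bG\|$. Let $a\ge b$ be the two dimensions of $\bG$. With probability at least $1-2e^{-t^2/2}$, all its singular values lie within $\sqrt b+t$ of $\sqrt a$ \cite[Corollary~5.35]{Vershynin}. Here $a\ge2b$, so taking $t=4$ proves the fact for large $a$. In the finitely many remaining cases, $s_m>0$ almost surely, which suffices.

\emph{Fact 2: let $k<m\le N$, and let the unit vector $\bv$ be a function of $\bU_m\bPi$, where $\bPi$ is a fixed real orthogonal projection of rank $k$. Then $\|\bU_m^T\bv\|^2\ge s_m^2\beta$, where $\beta$ is independent of $s_m$ and is distributed as $\chi^2_{m-k}/(\chi^2_{m-k}+\chi^2_{2N-m})$ with independent real chi-square variables.}

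Choose an orthonormal basis of $\mathbb R^m$ whose first $k$ vectors span the range of $\bPi$. In this basis, write the QR decomposition $\bU_m=[\bQ_1\ \bQ_2]\bT$, where $\bQ_1$ has $k$ columns. The law of $\bU_m$ is invariant under rotations of $\mathbb R^{2N}$, so $[\bQ_1\ \bQ_2]$ is a uniform orthonormal frame independent of $\bT$. Both $\bv$ and $s_m$ are functions of $(\bQ_1,\bT)$. Given these, $\bQ_2$ is a uniform frame in the orthogonal complement of $\bQ_1$. With $y=\|\bQ_1^T\bv\|^2$, we can therefore write $\|\bQ_2^T\bv\|^2=(1-y)\beta$, where $\beta$ has the stated law and is independent of $(\bQ_1,\bT)$. Thus $\|\bU_m^T\bv\|^2\ge s_m^2(y+(1-y)\beta)\ge s_m^2\beta$.

To use these facts, condition on $\cF$ and on $(\bu_i)_{i>m}$. Then $\bv$ is a function of the complex product $[\bu_1,\dots,\bu_m]\bA$, where $\bA$ is the fixed $m\times L$ matrix with rows $\sqrt{J_i}\,\bx_i$.

\emph{Step 1: the bulk.} Suppose $N\ge3n$, and take $m=3n$. Choose $\bPi$ of rank $2n$ whose range contains the columns of $\operatorname{Re}\bA$ and $\operatorname{Im}\bA$. Then $\bv$ is a function of $\bU_m\bPi$, and Fact 2 applies with $m-k=n$. We have $\beta\ge cn/N$ with probability at least $0.99$, by \eqref{Eq:Gamma} or the Chernoff bound for the numerator and Markov's inequality for the denominator. Hence $\|\bU_m^T\bv\|^2\ge cn/N$ with probability at least $0.98$.

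If $N<3n$, take $m=4N$. Then $\|\bU_m^T\bv\|^2\ge s_m^2$ for every unit vector $\bv$, and Fact 1 gives the same conclusion because $n\le N$.

In both cases $m\le12n$. With probability at least $0.99$, we have $\tau_{12n}\le1200n$, and hence $J_m\ge cN(\lambda/n)^{1/\delta}$. By \eqref{Eq:Real}, there is a constant $c_1$ such that
\begin{equation}\label{Eq:Bulk}
\Pr(\bv^\dagger\bR\bv>c_1I_0\mid\bh_0)\ge3/4 .
\end{equation}

\emph{Step 2: the tail.} Take $m=n$. Since $\bA$ has only $n-1$ columns, there is a unit vector $\ba\in\mathbb C^n$ with $\ba^\dagger\bA=\mathbf0$. Multiply each $\bu_i$ by a fixed phase and the $i$-th row of $\bA$ by the conjugate phase. This changes neither $\bY$, nor $\bR$, nor the law of the $\bu_i$. The phases can be chosen to make $\ba$ real. Then $\bA=\bPi\bA$ for $\bPi=\bI-\ba\ba^T$, so Fact 2 applies with $m-k=1$.

The event $\{\chi_1^2\ge n,\ \chi^2_{2N-n}\le4N\}$ has probability at least $C^{-n}$, and on it $\beta\ge n/(5N)$. So, with conditional probability at least $C^{-n}$,
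\[
\bv^\dagger\bR\bv\ge c\,\frac{nJ_n}N\ge c_2I_0\Big(\frac n{\tau_n}\Big)^{1/\delta}.
\]
By \eqref{Eq:Gamma}, $\Pr(\tau_n<ns^{-\delta})\ge(es^\delta)^{-n}$ for $s\ge1$. Hence there is a constant $t_0\ge1$, depending only on $\alpha$, such that
\begin{equation}\label{Eq:Tail}
\Pr(\bv^\dagger\bR\bv>c_2I_0s\mid\bh_0)\ge(t_0s)^{-\delta n},\qquad s\ge1 .
\end{equation}

The lemma follows with $c=\min\{c_1,c_2\}/t_0$. Use \eqref{Eq:Bulk} for $t\le t_0$, and \eqref{Eq:Tail} with $s=t/t_0$ for $t>t_0$.

\subsection{Proof of Lemma~\ref{Lem:Snap}}\label{App:Snap}
Given $(\bR,\bY)$, the vector $\vz$ is uniform on the unit sphere of $\bY^\perp$, the orthogonal complement of the columns of $\bY$. Let $\mathcal S$ be an independent uniform $n$-dimensional subspace of $\mathbb C^N$. Almost surely, $\mathcal S\cap\bY^\perp$ is a line, and by symmetry this line is uniform in $\bY^\perp$. We may therefore replace $\vz$ by a unit vector spanning it. The projections of the channels and of $\bY$ onto $\mathcal S$ follow the snapshot model with $n$ antennas. It thus suffices to treat $N=n$.

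In that case write $\bY=\bR^{1/2}\bG$, where $\bG$ is an $n\times L$ standard complex Gaussian matrix independent of $\bR$. Let $\bu$ be a unit vector orthogonal to the columns of $\bG$, with uniform phase. It is uniform on the sphere and independent of $\bR$. Since $\vz$ is proportional to $\bR^{-1/2}\bu$,
\[
\frac{W_n}{\vz^\dagger\bR\vz}=W_n\,\bu^\dagger\bR^{-1}\bu=\bg^\dagger\bR^{-1}\bg,\qquad \bg=\sqrt{W_n}\,\bu\sim\CN(\mathbf0,\bI_n).
\]
The right side is the SIR of the $n$-antenna MMSE receiver with complete CSI. By \cite[Theorem~1]{Ali} with zero noise, $\Pr(\bg^\dagger\bR^{-1}\bg<s)=\Pr(W_n<\lambda\Delta s^\delta)$ for all $s>0$. This proves the lemma.

\subsection{Proof of Lemma~\ref{Lem:Upper}}\label{App:Upper}
\emph{Snapshots.} By Lemma~\ref{Lem:Snap}, the bound $\Pr(W_n\le n)\ge1/2$, and \eqref{Eq:Gamma},
\[
\Pr(\vz^\dagger\bR\vz>s)\le2\Pr\big(W_n<\lambda\Delta(n/s)^\delta\big)\le2\big(e\Delta(I_0/s)^\delta\big)^n .
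\]
This implies the claim.

\emph{Perfect and trained CSI.} Condition on $\tau_n=\tau$, and let $\|\cdot\|_n$ denote the conditional $L^n$ norm. Put
\[
I_\tau=I_0(n/\tau)^{1/\delta}\asymp\frac{nJ_n}N,\qquad \bOm=\sum_{i>L}\bh_i\bh_i^\dagger+\bE\bE^\dagger .
\]
From \eqref{Eq:Bmom} and the cumulants of $V_\tau$,
\[
\E\big[e^{N(B+V_\tau)/2}\big]\le2e^{\tau\delta/(1-\delta)}.
\]
So $N(B+V_\tau)/2$ exceeds $\tau\delta/(1-\delta)+s$ with probability at most $2e^{-s}$. It follows that $\|N(B+V_\tau)\|_n\le C(n+\tau)$.

For a fixed unit vector $\be$, \eqref{Eq:LS} shows that $\be^\dagger\bOm\be$ is distributed as $I(1+W_L/M)$, with independent factors and $W_0=0$. For $L\ge1$, we have $\E[W_L^n]=L(L+1)\cdots(2L)\le(2L)^n$ and $M\ge L$. Hence
\begin{equation}\label{Eq:Dir}
\|\be^\dagger\bOm\be\|_n\le C(1+\tau/n)I_\tau .
\end{equation}
The unit sphere has a $1/4$-net of at most $9^{2N}$ points, and the operator norm $\|\bOm\|$ is at most twice the maximum of $\be^\dagger\bOm\be$ over the net \cite[Lemmas~5.2 and~5.4]{Vershynin}. Bounding the $n$-th power of the maximum by a sum gives
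\begin{equation}\label{Eq:Op}
\big\|\,\|\bOm\|\,\big\|_n\le C(1+\tau/n)I_\tau\qquad\text{if }N\le3n .
\end{equation}

Since $\vz^\dagger\bH=-\vz^\dagger\bE$, we have $\vz^\dagger\bR\vz=\vz^\dagger\bOm\vz$. We claim that
\begin{equation}\label{Eq:Mom}
\|\vz^\dagger\bR\vz\|_n\le C(1+\tau/n)I_\tau .
\end{equation}
For $N\le3n$, this follows from \eqref{Eq:Op}. For $N>3n$, condition also on $(\bOm,\bP)$. The map $\bh\mapsto(\bh^\dagger\bOm\bh)^n$ is convex, and $\bP\bh_0=\E[\bh_0\mid\bP\bh_0]$. Jensen's inequality gives
\[
\E[W_K^n]\;\E[(\vz^\dagger\bOm\vz)^n]\le\E[W_N^n]\;\E[(\be^\dagger\bOm\be)^n],
\]
where $\be=\bh_0/\|\bh_0\|$ is independent of $\bOm$. Since $\E[W_N^n]/\E[W_K^n]\le(N/K)^n\le(3/2)^n$, averaging and using \eqref{Eq:Dir} proves \eqref{Eq:Mom}.

It remains to integrate over $\tau$. Let $\rho=1/\delta-1>0$. Suppose an event $\mathcal E$ satisfies, for some $y>0$ and all $\tau$,
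\begin{equation}\label{Eq:Cond}
\Pr(\mathcal E\mid\tau_n=\tau)\le C^ne^\tau\min\{1,(ny/\tau)^{n+\rho}\}.
\end{equation}
Integrating against $\tau^Le^{-\tau}/L!$ and using $n^n/L!\le(2e)^n$ gives
\begin{equation}\label{Eq:Uncond}
\Pr(\mathcal E)\le\frac{(Cny)^n}{L!}\Big(\frac1n+\frac1\rho\Big)\le(Cy)^n .
\end{equation}
Now $(1+\tau/n)^n\le e^\tau$ and $n/\delta\ge n+\rho$. By \eqref{Eq:Mom} and Markov's inequality, the event $\{\vz^\dagger\bR\vz>I_0t\}$ satisfies \eqref{Eq:Cond} with $y=t^{-\delta}$. Its probability is therefore at most $(Ct^{-\delta})^n$, and rescaling $t$ completes the proof.

\subsection{Proof of Theorem~\ref{Th:ZF}}\label{App:ZF}
For $t\ge1$, \eqref{Eq:Gamma} and $\Pr(W_K<4K)\ge3/4$ give
\[
\Pr\Big(\frac1{W_K}>\frac{et}K\Big)\le t^{-K},\qquad
\Pr\Big(\frac1{W_K}>\frac t{4eK}\Big)\ge\frac34\,t^{-K}.
\]
Lemmas~\ref{Lem:Lower} and~\ref{Lem:Upper} give the same kind of bounds for the independent variable $\vz^\dagger\bR\vz$.

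Let $X_1,X_2$ be independent unit exponential variables, and put $Q(s)=\Pr(X_1/(\delta n)+X_2/K>s)$. The interference is stochastically smaller than $CI_0e^{X_1/(\delta n)}$. It is stochastically larger than a variable that equals $cI_0e^{X_1/(\delta n)}$ with probability $3/4$ and is zero otherwise. The same holds for $1/W_K$ with $K^{-1}e^{X_2/K}$ in place of $I_0e^{X_1/(\delta n)}$. Therefore
\[
\frac9{16}\,Q\Big(\log\frac K{c\,\theta I_0}\Big)\le\Pout\le Q\Big(\log\frac K{C\theta I_0}\Big).
\]
Recall that $\lambda=I_0^\delta n^{1-\delta}$ and $16\epsilon/9<1$. It thus suffices to show that $e^{-\delta s}\asymp(\epsilon/\ell)^{1/d}$ whenever $Q(s)\in\{\epsilon,16\epsilon/9\}$.

Put $r=\delta d\,s$ and $\gamma=|n-K/\delta|$. Convolving the two exponential densities gives
\[
Q(s)=e^{-r}\Big[1+\frac d\gamma\big(1-e^{-\gamma r/d}\big)\Big],
\]
where the bracket is read as $1+r$ if $\gamma=0$. The bracket is comparable to $1+\min\{r,d/\gamma\}$. Also $e^{-r}\le Q(s)\le2e^{-r/2}$, so $1+r\asymp1+\log(1/\epsilon)$. The bracket therefore lies between $c\ell$ and $Cd\ell$. Since $d\ge1$ and $d^{1/d}\le2$, we obtain $e^{-\delta s}=e^{-r/d}\asymp(\epsilon/\ell)^{1/d}$.

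\subsection{Proof of Theorem~\ref{Th:Main}}\label{App:Main}
Put
\[
z=\Big(\frac{\theta I_0}N\Big)^\delta=\frac{\lambda\theta^\delta}{N^\delta n^{1-\delta}} .
\]

\emph{Converse.} The signal power is at most $\|\bh_0\|^2$, which is below $4N$ with probability at least $3/4$. By Lemma~\ref{Lem:Lower},
\[
\Pout\ge\tfrac9{16}\min\{1,(cz)^n\}.
\]
If $\Pout\le\epsilon\le1/2$, it follows that $z\le C\epsilon^{1/n}$. This proves part 1.

\emph{Achievability for $N\ge2L+1$.} Here $K\ge n$ and $K\ge N/2$. Hence $d=n$ and $K/\delta-n\ge\rho$, so $\ell\le1+1/\rho$. Theorem~\ref{Th:ZF} gives $\lambda_\epsilon\asymp\lambda^\circ$.

\emph{Achievability for $N\le2L$.} Since $\bY=\bH+\bE$, in the positive semidefinite order,
\[
\bH\bH^\dagger\preceq2\bY\bY^\dagger+2\bE\bE^\dagger,\qquad
\bY\bY^\dagger\preceq2\bH\bH^\dagger+2\bE\bE^\dagger .
\]
Consequently,
\begin{align*}
\theta^{-1}|\hat\bv_\star^\dagger\bh_0|^2-\hat\bv_\star^\dagger\bR\hat\bv_\star
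&\ge\eig\big(\theta^{-1}\bh_0\bh_0^\dagger-2\bY\bY^\dagger\big)-2\|\bOm\|\\
&\ge\eig\big(\theta^{-1}\bh_0\bh_0^\dagger-4\bH\bH^\dagger\big)-6\|\bOm\| .
\end{align*}
The last expression no longer involves the beamformer. Given $\tau_n=\tau$, the matrix $\bOm$ is independent of $(\bh_0,\bH)$. By Lemma~\ref{Lem:Count} and $N\ge n$, the conditional outage probability is at most
\[
\Pr\big(\Bin(L,p(4g))+\Poi(6\theta\|\bOm\|)\ge n\big).
\]

Let $w=\theta I_\tau/N$, so that $w^\delta=nz/\tau$. Because $N\le2n$, \eqref{Eq:p} and \eqref{Eq:Op} give
\[
p(4g)\le Cw^\delta,\qquad \E\big[(6\theta\|\bOm\|)^j\mid\tau_n=\tau\big]\le\big(C(n+\tau)w\big)^j\quad(j\le n).
\]
Apply \eqref{Eq:Fact} and the inequality $(n+\tau)^j/j!\le e^{n+\tau}$. For $w\le1$, the conditional outage probability is at most
\[
C^ne^\tau\sum_{k=0}^L\binom Lkw^{\delta k+n-k}\le C^ne^\tau w^{\delta L+1}=C^ne^\tau\Big(\frac{nz}\tau\Big)^{n+\rho}.
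\]
For $w>1$, it is at most one. Thus \eqref{Eq:Cond} holds with $y=z$, and \eqref{Eq:Uncond} gives $\Pout\le(Cz)^n$. This yields $\lambda_\epsilon\ge c\lambda^\circ$.

With perfect CSI, $\bv_\star$ is at least as good as $\vz$ and $\hat\bv_\star$ by Theorem~\ref{Th:Exact}.

\subsection{Proof of Theorem~\ref{Th:Blind}}\label{App:Blind}
Taking moments in Lemma~\ref{Lem:Snap} gives
\[
\E[(\vz^\dagger\bR\vz)^t]=(\lambda\Delta)^{t/\delta}\,\frac{\Gamma(n-t/\delta)}{\Gamma(n-t)},\qquad t<\delta n .
\]
Multiplying by $\E[W_K^{-t}]$ gives the Mellin transform. If $N=2L+1$, then $K=n$, and Lemma~\ref{Lem:Snap} describes the SIR itself. This proves part 1. Part 2 follows from Theorem~\ref{Th:ZF}, as in Appendix~\ref{App:Main}.

For part 3, fix $N$ and $L$ with $K\le\delta n$, which forces $L\ge1$. Since $\lambda_\epsilon\to0$ by Theorem~\ref{Th:Main}, it suffices to show that $\Pout/\lambda^n\to\infty$ as $\lambda\to0$. Suppose instead that some rules $\bv_\lambda(\bh_0,\bY)$ have $\Pout=O(\lambda^n)$ along a sequence $\lambda\to0$. We show that these rules must approach zero-forcing, and then that zero-forcing contradicts the assumption.

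\emph{Step 1: reduction to finitely many interferers.} The channel vectors form a Poisson process on $\mathbb C^N\setminus\{\mathbf0\}$ with intensity $\lambda\mu$. The measure $\mu$ is unitarily invariant, has a positive density, and satisfies $\mu(t\mathcal B)=t^{-2\delta}\mu(\mathcal B)$.

Fix $A>1$, $\eta>0$ and $k\in\{L,n\}$, and let $\cA=\{\bh:1/A\le\|\bh\|\le A\}$. Let $\bG$ have $k$ independent columns with law $\mu(\cdot\mid\cA)$, and let $\bX$ be an independent $k\times L$ standard complex Gaussian matrix. Define
\[
q_k=\Pr\big(\sqrt\theta\,\|\bG^\dagger\bv\|>|\bv^\dagger\bh_0|+\eta\big),\qquad \bv=\bv_\lambda(\bh_0,\bG\bX).
\]
We claim that
\begin{equation}\label{Eq:Finite}
\Pout\ge\frac{(\lambda\mu(\cA))^k}{k!}\,\big(q_k-o(1)\big).
\end{equation}

Condition on exactly $k$ channels lying in $\cA$. The observation is then $\bG\bX+\bY'$, where $\bY'$ comes from the channels outside $\cA$ and is independent of $(\bG,\bX,\bh_0)$. We have $\bY'\to\mathbf0$ in probability, because $\sum_iJ_i$ is $\lambda^{1/\delta}$ times a finite variable with a fixed law. The observation equals $\bG'\bX$, where $\bG'=\bG+\bY'\bX^+$ and $\bX^+$ is the left inverse of $\bX$.

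Now $\|\bG'-\bG\|\to0$ in probability. Since translation is continuous in $L^1$, the total variation distance between $(\bG',\bX,\bh_0)$ and $(\bG,\bX,\bh_0)$ also tends to zero. An outage occurs whenever $\bG'$ satisfies the inequality defining $q_k$ and $\sqrt\theta\,\|\bG'-\bG\|\le\eta$. This proves \eqref{Eq:Finite}.

\emph{Step 2: the rules approach zero-forcing.} Take $k=L$ and $\eta=1$. By \eqref{Eq:Finite} and the assumption, $q_L\to0$ for every $A$. The triple $(\bh_0,\bG,\bX)$ has a positive density wherever all columns of $\bG$ lie in $\cA$, and $A$ is arbitrary. Hence the event
\[
\sqrt\theta\,\|\bG^\dagger\bv_\lambda(\bh_0,\bG\bX)\|>\|\bh_0\|+1
\]
has vanishing probability under every fixed absolutely continuous law for $(\bh_0,\bG,\bX)$.

Let $(\bh_0,\bY)$ have any fixed density. Let $\bX$ be independent and uniform on $\{\|\bX\|\le\xi\}$, and put $\bG=\bY\bX^{-1}$. This law is absolutely continuous, and $\|\bY^\dagger\bv\|\le\xi\|\bG^\dagger\bv\|$. Therefore
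\[
\Pr\big(\sqrt\theta\,\|\bY^\dagger\bv_\lambda(\bh_0,\bY)\|>\xi(\|\bh_0\|+1)\big)\to0 .
\]
Since $\xi>0$ is arbitrary, $\bY^\dagger\bv_\lambda(\bh_0,\bY)\to\mathbf0$ in probability whenever $(\bh_0,\bY)$ has a fixed density.

\emph{Step 3: the contradiction.} Take $k=n$ and $\bY=\bG\bX$. The pair $(\bh_0,\bY)$ has a density, and $\bY$ has rank $L$ almost surely. By Step 2, $\bv_\lambda$ differs by $o_P(1)$ from a unit vector $\bv'\in\bY^\perp$ that is a function of $(\bh_0,\bY)$. We have $|\bv'^\dagger\bh_0|^2\le W:=\|\bP\bh_0\|^2$, and $W$ is distributed as $W_K$, independently of $(\bG,\bX)$.

Given $(\bh_0,\bX,\bY)$, the law of $\bG$ is invariant under the unitary maps that fix $\bY$. So $\|\bG^\dagger\bv'\|^2$ has the same conditional law as $D=\|\bG^\dagger\bu\|^2$, where $\bu$ is an auxiliary uniform unit vector in $\bY^\perp$. The variable $D$ is independent of $W$, and
\[
\liminf q_n\ge\Pr\big(\sqrt{\theta D}>\sqrt W+2\eta\big).
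\]
Insert this in \eqref{Eq:Finite}, and let $\eta\to0$ and $A\to\infty$. Monotone convergence gives
\[
\liminf\frac{\Pout}{\lambda^n}\ge\frac{\E[m(W/\theta)]}{n!},\qquad m(s)=\int\Pr(D>s\mid\bG)\,\mu^{\otimes n}(d\bG).
\]
Scaling $\bG$ shows that $m(s)=m(1)s^{-\delta n}$. Moreover, $m(1)>0$, since almost every $\bG$ has rank $n$ and then $D>0$ almost surely. The lower bound thus equals $m(1)\theta^{\delta n}\E[W_K^{-\delta n}]/n!$, which is infinite for $K\le\delta n$. This contradicts $\Pout=O(\lambda^n)$ and completes the proof.

\end{document}
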